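# Almost All Resolvent-Based Quasi-Trajectories Have the Statistics of the Lorenz Attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burton, Symon, Sharma and Lasagna observed numerically that long closed loops, built from resolvent modes and optimised until they nearly satisfy the Lorenz equations, reproduce the chaotic statistics. A small residual cannot guarantee this, since every periodic orbit has zero residual. We prove that it holds for almost every loop. Consider the loops of period $T$ in the resolvent subspace whose root-mean-square residual, including a penalty for leaving a neighbourhood of the attractor, is at most $\delta$. For small $\delta$ and large $T$, all but a fraction $e^{-cT}$ of their volume have averages, distributions and correlations within a prescribed tolerance of the physical ones. Only $O(T\log(1/\delta))$ modes are needed, and the mean state need not be known. It follows that gradient descent with added noise recovers the statistics from every initial guess. The main step is a comparison between Fourier-truncated loops and randomly forced trajectories. It needs no hyperbolicity and also holds for Galerkin truncations of the Navier–Stokes equations.

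## I. Introduction

Long-time averages of a chaotic system can be written as weighted sums over its unstable periodic orbits (UPOs) [1], but complete sets of UPOs are rarely available. Lasagna [2] proposed using a single long UPO instead. Burton, Symon, Sharma and Lasagna [3] then dropped the requirement that the loop be an exact solution. They expanded it in resolvent modes [4] about a mean taken from a chaotic simulation, and reduced the residual of the governing equations by gradient-based optimisation. For the Lorenz system, the resulting "quasi-trajectories" matched chaotic averages, distributions and spectra well before the residual had converged. The optimisation has since been extended to wall-bounded flows [5], and long UPOs of Kolmogorov flow have been compared with turbulent statistics [6]. This evidence is numerical. We know of no theorem linking the residual of a quasi-trajectory to the physical statistics.

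Such a link cannot hold loop by loop, because equilibria and short UPOs have zero residual and the wrong statistics. Nor is it clear that it holds for most loops. In hyperbolic systems, long UPOs counted with equal weights follow the measure of maximal entropy [7], which in general is not the physical measure; see Ref. [8] for the Lorenz system. Exact solutions that shadow approximate ones can also be nonphysical [9].

The closest theory concerns open trajectories. Lorenz-like attractors are stochastically stable [10, 11], and their exact trajectories obey exponential large-deviation bounds [12, 13]. Uniform sampling of pseudo-trajectories of maps was studied in Ref. [14], and Langevin sampling of conditioned diffusions in Ref. [15]. Closed noisy paths appear in weak-noise trace formulae [16]. All of these settings have a flow or a transition kernel. A loop with finitely many harmonics has neither, and the effect of the truncation must be controlled uniformly in the period.

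This paper proves that the volume of the set of quasi-trajectories concentrates exponentially on loops with the physical statistics. Section II defines the ensembles of loops and compares them with a randomly forced system, for a general class of quadratic equations. Section III gives the result for the Lorenz system and an optimiser with a convergence guarantee. Section IV discusses its scope. The longer proofs are in the appendices.

## II. Methodology

This section first describes the space of loops, then the objective and two ways of choosing a loop at random. It ends with the comparison theorem.

### A. Resolvent Subspace

Consider
$$\dot{\mathbf x}=g(\mathbf x)=A\mathbf x+Bf(\mathbf x),\qquad \mathbf x\in\mathbb R^d. \tag{1}$$
Here $|e^{tA}|\le Ce^{-at}$ for $t\ge0$ and some $a>0$, and the $d\times m$ matrix $B$ has orthonormal columns. The function $f$ is a polynomial of degree at most two whose Jacobian satisfies
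$$\operatorname{tr}[f'(\mathbf x)B]=0. \tag{2}$$
Every Fourier–Galerkin truncation of the steadily forced Navier–Stokes equations in a periodic box, with zero mean flow, has this form. In that case $B=I$, and Equation (2) is the Liouville property of the advection term.

Fix a period $T$ and put $\omega=2\pi/T$. Let $\mathcal T$ be the space of $\mathbb R^m$-valued trigonometric polynomials of period $T$ and degree at most $N$, with the norm $\|\cdot\|$ of $L^2[0,T]$. Its bandwidth and dimension are
$$\Omega=(N+\tfrac12)\omega,\qquad D=m(2N+1)=m\Omega T/\pi .$$
Let $H$ be the operator that multiplies the $n$th harmonic by the resolvent $(in\omega-A)^{-1}B$. The loops considered are $\mathbf x=Hp$ with $p\in\mathcal T$. They satisfy
$$\dot{\mathbf x}-g(\mathbf x)=Br,\qquad r=p-f(\mathbf x).$$
The harmonic $n=0$ is included, so the mean is one of the unknowns.

### B. Objective and Ensembles

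Let $\Lambda$ be a compact, invariant, asymptotically stable set of Equation (1). Let $K$ be any compact neighbourhood of $\Lambda$ inside its basin. Fix a $C^2$ function $\chi\ge0$ that vanishes exactly on $K$, has bounded second derivatives, and is at least a positive multiple of $|\mathbf x|^2$ for large $|\mathbf x|$. The objective is
$$\mathcal R(p)=\tfrac12\|r\|^2+\int_0^T\chi(\mathbf x)\,dt. \tag{3}$$
For loops inside $K$ this is the global residual of Ref. [3], up to normalisation. The penalty specifies which attractor is being studied.

Given a tolerance $\delta$, set
$$\mathcal A_\delta=\{p\in\mathcal T:\mathcal R(p)\le\tfrac12\delta^2T\},\qquad \epsilon=\frac{\delta^2T}{D}=\frac{\pi\delta^2}{m\Omega}.$$
The *uniform ensemble* is normalised Lebesgue measure on $\mathcal A_\delta$. The *Gibbs ensemble* has density proportional to $e^{-\mathcal R/\epsilon}$ on $\mathcal T$. Neither changes if $p$ is replaced by other linear coordinates, such as the amplitudes of the response modes. We write $\mathbb P$ and $\mathbb E$ for probability and expectation in either ensemble, and $\overline J=T^{-1}\int_0^TJ(\mathbf x)\,dt$ for a period average.

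The parameters $(\delta,T,N)$ are called *admissible* if
$$C_0\log(1/\delta)\le\Omega\le\delta\sqrt T, \tag{4}$$
where $C_0$ depends only on the system and on $K$, and is fixed in Appendix A2. In particular, $T$ may tend to infinity at fixed tolerance and bounded bandwidth.

Parameters are admissible throughout, and constants $C$ do not depend on them. The symbol $o(T)$ denotes a quantity whose ratio to $T$ tends to zero as $\delta\to0$, uniformly in $T$ and $N$. As $\delta\to0$ we have $\Omega\to\infty$ and $\epsilon\to0$, while $T\ge\Omega^2$ and $\epsilon T\ge\pi\Omega/m$.

### C. Comparison with the Randomly Forced System

Let $W$ be a standard Brownian motion in $\mathbb R^m$, and consider
$$dX=g(X)\,dt+\sqrt\epsilon\,B\,dW. \tag{5}$$
Define
$$\Gamma_\epsilon(J)=\sup_{X_0}\mathrm E_{X_0}\exp\int_0^T\big[J(X)-\chi(X)/\epsilon\big]dt,$$
where paths that explode contribute zero. Note that $\Gamma_\epsilon(0)\le1$.

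**Theorem 1.** *For small $\delta$ and either ensemble:*

1. $\operatorname{vol}\mathcal A_\delta=(2\pi e\epsilon)^{D/2}e^{o(T)}$;
2. $\mathbb P(\mathcal R>\delta T)\le e^{-T/\delta}$;
3. *for every bounded Lipschitz function $J$,*
$$\mathbb E\big[e^{T\overline J};\ \mathcal R\le\delta T\big]\le e^{o(T)}\,\Gamma_\epsilon(J).$$

The proof is in Appendix A. Part 1 says that $\mathcal A_\delta$ has the volume of a ball of radius $\delta\sqrt T$, up to a factor $e^{o(T)}$, however unstable the dynamics are. Part 3 says that closing the trajectories and truncating their spectrum increases the exponential moments of time averages by at most such a factor.

## III. Application to the Lorenz System

### A. Resolvent Model and Attractor

The Lorenz equations with $\sigma=10$, $\rho=28$ and $\beta=8/3$ have the form (1), with
$$A=\begin{pmatrix}-\sigma&\sigma&0\\0&-1&0\\0&0&-\beta\end{pmatrix},\quad B=\begin{pmatrix}0&0\\1&0\\0&1\end{pmatrix},\quad f=\begin{pmatrix}x(\rho-z)\\xy\end{pmatrix}.$$
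The matrix $f'B$ has zero diagonal, so Equation (2) holds. The range of the $n$th resolvent is the plane $(in\omega+\sigma)x_n=\sigma y_n$. This is the span of the two response modes of Ref. [3], whatever mean is used there. Our loops are therefore those of Ref. [3], with the mean left free.

Let $\phi^t$ be the flow and $\Lambda$ the Lorenz attractor. We use three published facts.

**(L1)** The set $\Lambda$ is a singular-hyperbolic attractor [17, 18]. In particular, it has a continuous invariant splitting $E^s\oplus E^{cu}$, of dimensions one and two, such that $\|d\phi^t|_{E^s}\|\,\|(d\phi^t|_{E^{cu}})^{-1}\|\to0$ uniformly as $t\to\infty$.

**(L2)** Put $\psi=\log|\det d\phi^1|_{E^{cu}}|$. For an invariant probability measure $\nu$ on $\Lambda$ with entropy $h(\nu)$, let
$$I(\nu)=\nu(\psi)-h(\nu).$$
Then $I\ge0$, and $I$ vanishes exactly at the unique physical (Sinai–Ruelle–Bowen) measure $\mu$ [12, 19, 20].

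**(L3)** Entropy is affine and, because the flow is $C^\infty$, upper semicontinuous [21].

The invariant measures form a compact set. Hence, for continuous $J$ and $\eta>0$,
$$I(J,\eta):=\inf\{I(\nu):|\nu(J)-\mu(J)|\ge\eta\}>0 .$$
We also write $\Pi(J)=\sup_\nu[\nu(J)-I(\nu)]$.

### B. Statistics of Typical Quasi-Trajectories

**Theorem 2.** *Let $J$ be continuous with $|J(\mathbf x)|\le C(1+|\mathbf x|^2)$. Let $\eta>0$ and $0<c<I(J,\eta)$. There is $\delta_0>0$ such that, for all admissible parameters with $\delta\le\delta_0$ and for both ensembles,*
$$\mathbb P\big(|\overline J-\mu(J)|\ge\eta\big)\le e^{-cT}. \tag{6}$$

The theorem covers the mean state and both observables of Ref. [3], namely $|\mathbf x|$ and $xz$. The exponent does not deteriorate as $\delta$ decreases or as modes are added. It is given by the entropy defect $I$, which also governs large deviations of exact trajectories on hyperbolic attractors [22].

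The proof needs the following estimate, established in Appendix B.

**Proposition 3.** *Let $J$ be bounded and Lipschitz, and let $\gamma>0$. For all small $\epsilon$ and all $T\ge1/\epsilon$, we have $\Gamma_\epsilon(J)\le e^{T(\Pi(J)+\gamma)}$.*

*Proof of Theorem 2.* For bounded Lipschitz $J$, Theorem 1 and Proposition 3 give
$$\mathbb E\big[e^{T\overline J};\ \mathcal R\le\delta T\big]\le e^{T\Pi(J)+o(T)}. \tag{7}$$
For general $J$ and any $\gamma>0$, there is a bounded Lipschitz $\tilde J$ with $|J-\tilde J|\le\gamma+C_\gamma\chi$. Their period averages differ by at most $\gamma+C_\gamma\delta$ when $\mathcal R\le\delta T$, and $|\Pi(J)-\Pi(\tilde J)|\le\gamma$. Equation (7) therefore holds for $J$ and its multiples.

By (L3) and the minimax theorem,
$$\inf_{\theta\ge0}\big[\Pi(\theta J)-\theta(\mu(J)+\eta)\big]=-\inf\{I(\nu):\nu(J)\ge\mu(J)+\eta\}.$$
Choose $c'$ with $c<c'<I(J,\eta)$, and $\theta\ge0$ for which the bracket is at most $-c'$. Markov's inequality, Equation (7) and part 2 of Theorem 1 give
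$$\mathbb P\big(\overline J\ge\mu(J)+\eta\big)\le e^{-c'T+o(T)}+e^{-T/\delta}.$$
The same argument applies to $-J$, and Equation (6) follows. ∎

Ref. [3] also examined distributions and spectra. Let $\nu_{\mathbf x}$ be the distribution of $\mathbf x(t)$ over one period, and define the correlations
$$S_{\mathbf x}(s)=\frac1T\int_0^T\mathbf x(t)\,\mathbf x(t+s)^\top dt,\qquad S_\mu(s)=\int X\,(\phi^sX)^\top d\mu(X).$$

**Corollary 4.** *For all $\eta,s_0>0$ there is $c>0$ such that, for small $\delta$, the following holds with probability at least $1-e^{-cT}$. The Wasserstein-1 distance from $\nu_{\mathbf x}$ to $\mu$ is at most $\eta$, and $|S_{\mathbf x}(s)-S_\mu(s)|\le\eta$ for $0\le s\le s_0$.*

Power spectra computed with any fixed lag window therefore converge as well.

*Proof.* By Theorem 1 we may assume $\mathcal R\le\delta T$. Fix a compact neighbourhood $K'$ of $K$. Outside a set of times of measure $C\sqrt\delta\,T$, we have $\mathbf x(t)\in K'$ and $\int_t^{t+s_0}|r|^2\le\sqrt\delta$. At such times Gronwall's inequality gives $|\mathbf x(t+s)-\phi^s\mathbf x(t)|\le C\delta^{1/4}$.

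The remaining times contribute $O(\sqrt\delta)$ to the averages, because $|X|^2\le C(1+\chi(X))$ and $|\phi^sX|\le C(1+|X|)$. Thus $S_{\mathbf x}(s)$ is within $C\delta^{1/4}$ of the period average of $X\mapsto X(\phi^sX)^\top$.

The entries of these functions, together with the 1-Lipschitz functions vanishing at the origin, form a family that is equicontinuous on $K'$ and has uniform quadratic growth. Finitely many members approximate all the others to within $\eta/100+C\chi$. Apply Theorem 2 to those members with tolerance $\eta/100$. ∎

### C. A Convergent Optimiser and Its Cost

The exceptional set in Theorem 2 is not empty. The loop $p=0$ has $\mathcal R=0$ and $\overline z=0$, whereas $\mu(z)=\mu(x^2)/\beta>0$. Since the origin is a hyperbolic equilibrium, $p=0$ is a nondegenerate minimum of $\mathcal R$. Plain gradient flow on $\mathcal T$ therefore returns wrong statistics for an open set of initial guesses.

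Noise removes this dependence on the guess. Let $\tau$ be the optimisation time and $\mathcal W$ a standard Brownian motion in $\mathcal T$. Consider
$$dp=-\nabla\mathcal R\,d\tau+\sqrt{2\epsilon}\,d\mathcal W,\qquad \nabla\mathcal R=P\big\{r-H^*[f'(\mathbf x)^\top r-\nabla\chi(\mathbf x)]\big\}, \tag{8}$$
where $P$ is the orthogonal projection onto $\mathcal T$.

**Corollary 5.** *Under the hypotheses of Theorem 2, and for every initial guess, the loop $Hp(\tau)$ satisfies*
$$\lim_{\tau\to\infty}\operatorname{Prob}\big(|\overline J-\mu(J)|\ge\eta\big)\le e^{-cT}.$$

*Proof.* The residual $r$ is the sum of a term $r_1$ linear in $p$ and a quadratic term. Hence
$$\langle p,\nabla\tfrac12\|r\|^2\rangle=\langle r,2r-r_1\rangle\ge-\|r_1\|^2/8 .$$
Since $\nabla\chi$ grows linearly, $-\langle p,\nabla\mathcal R\rangle$ is bounded above by a multiple of $1+\|p\|^2$. A Langevin diffusion with a $C^2$ potential satisfying this bound converges in total variation to its Gibbs measure from every starting point [23, Theorem 2.1]. Now apply Theorem 2. ∎

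With the smallest admissible bandwidth there are $D=O(T\log(1/\delta))$ real unknowns. With the smallest admissible period as well, $D=O(\delta^{-2}\log^3(1/\delta))$.

## IV. Summary and Conclusions

For the classical Lorenz attractor, all but an exponentially small fraction of the quasi-trajectories with a given small residual have the physical statistics. No periodic-orbit weights and no prior estimate of the mean are needed. Lebesgue measure on the modal amplitudes already weights the attractor correctly, and noisy gradient descent reaches the correct statistics from any initial guess.

The result has four limitations.

- The threshold $\delta_0$ is not explicit, and the time that Equation (8) needs to equilibrate is not bounded.
- The theorems concern the two ensembles and Equation (8). They do not describe the output of the deterministic L-BFGS iteration used in Ref. [3].
- The penalty $\chi$ requires a neighbourhood of the attractor inside its basin. It is present because Ref. [17] does not rule out attractors elsewhere in state space.
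- For Galerkin models of turbulence, Theorem 1 transfers exponential moment bounds from the randomly forced flow to the quasi-trajectories. An analogue of Proposition 3 is not proved for those models.

## Appendix A: Proof of Theorem 1

Both appendices use a standard consequence of asymptotic stability, obtained by applying Gronwall's inequality on successive intervals of fixed length. Consider
$$X(t)=X_0+\int_0^tg(X)\,ds+w(t),\qquad w(0)=0. \tag{A1}$$
Call a continuous $w$ *$\kappa$-small* if $|w(t)-w(s)|\le\kappa$ whenever $|t-s|\le1$. Given a neighbourhood $U$ of $\Lambda$ and a compact subset $K'$ of the basin, there are $\kappa$ and $t_1$ such that the following holds for every $\kappa$-small $w$. Solutions starting in $\Lambda$ stay in $U$. Solutions starting in $K'$ are uniformly bounded and lie in $U$ for $t\ge t_1$.

### 1. Operator Estimates

Let $P$ project $L^2[0,T]$ onto the harmonics $|n|\le N$, and let $Q=I-P$. The causal counterpart of $H$ is
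$$H_+q(t)=\int_0^te^{(t-s)A}Bq(s)\,ds=Hq(t)-e^{tA}(Hq)(0).$$
For $n\ne0$ the $n$th resolvent is $O(1/|n\omega|)$. Thus $\|HQ\|\le C/\Omega$ and, by Cauchy–Schwarz, $\sup_t|HQq(t)|\le C\Omega^{-1/2}\|q\|$. Consequently
$$\sup_t|H_+Qq(t)|\le \frac{C\|q\|}{\sqrt\Omega},\qquad\|H_+Q\|\le \frac C{\sqrt\Omega},\qquad\|H_+Q\|_{\rm HS}^2\le \frac{CT}\Omega, \tag{A2}$$
where HS denotes the Hilbert–Schmidt norm.

Let $s\in\{2,4\}$. By M. Riesz's theorem and summation by parts, the $L^s$ operator norm of a Fourier multiplier is at most a constant times its supremum plus its total variation. Hence $Q$ is uniformly bounded on $L^s$, and
$$\|HQq\|_s\le\frac C\Omega\|Qq\|_s,\qquad \|Qu\|_s\le\frac{C_1}\Omega\|Q\dot u\|_s+C\|u\|_\infty . \tag{A3}$$
In the second inequality $u$ need not be periodic. To obtain it, subtract $[u(T)-u(0)]\,t/T$ from $u$. The function $Q(t/T)=-\sum_{n>N}\sin(n\omega t)/(\pi n)$ is uniformly bounded in $L^\infty$ and in $L^2$.

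Finally, for any continuous path $X$ let $V_X=f'(X)H_+$. We claim that
$$|\operatorname{tr}PV_XP|\le\frac C\Omega\int_0^T(1+|X|)\,dt. \tag{A4}$$
The projection $P$ is convolution with $d_N(s)=\sin(\Omega s)/[T\sin(\pi s/T)]$. Put $k(s)=e^{sA}B-e^{-s}B$. By Equation (2),
$$\operatorname{tr}PV_XP=\int_0^T\operatorname{tr}\Big[f'(X(t))\int_0^tk(s)\,d_N(s)\,ds\Big]dt .$$
The function $k$ vanishes at zero and decays exponentially together with its derivatives. Therefore $k(s)/[T\sin(\pi s/T)]$ has uniformly bounded supremum and variation on $[0,T-1]$. Integration by parts bounds this part of the inner integral by $C/\Omega$. On $[T-1,T]$ we have $|d_N|\le\Omega/\pi$, while $k$ is exponentially small in $T\ge\Omega^2$. This proves (A4).

### 2. Lower Bound on the Volume

We construct loops from weakly forced trajectories, and show that the construction nearly preserves volume. Fix $\gamma>0$ and $X_0\in\Lambda$. For $\xi\in\mathcal T$, solve $\dot X=g(X)+B\xi$ from $X_0$ and set
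$$q=\xi+f(X),\qquad \Phi(\xi)=Pq .$$
Then $X=e^{tA}X_0+H_+q$.

*Step 1: a large set of forcings.* Let $\mathcal S_0$ consist of the $\xi\in\mathcal T$ that satisfy $\|\xi\|_4^4\le6\delta^4T$ and have $L^2$ norm at most $\kappa$ on each interval $[j,j+1]\cap[0,T]$, $j\in\mathbb Z$. The constant $\kappa$ is fixed so that $X$ stays in $K$ for all such $\xi$. Define
$$\mathcal S=\mathcal S_0\cap\{\|\xi\|^2\le\epsilon(D-\gamma T)\}.$$

Let $G$ be the centred Gaussian measure on $\mathcal T$ with covariance $\epsilon I$. Under $G$, $\mathrm E|\xi(t)|^2=\delta^2$ and $\mathrm E|\xi(t)|^4\le3\delta^4$. The $L^4$ constraint therefore has probability at least $1/2$. By Gaussian concentration, each local constraint fails with probability at most $e^{-\kappa^2/8\epsilon}$ once $\delta\le\kappa/2$.

Symmetric convex sets are positively correlated under a centred Gaussian measure [24]. Thus
$$G(\mathcal S_0)\ge\tfrac12\big(1-e^{-\kappa^2/8\epsilon}\big)^{T+1}\ge\tfrac12e^{-\epsilon T}.$$
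For small $\delta$, the chi-squared tail bound gives
$$G\big(\big|\|\xi\|^2/\epsilon-D\big|>\gamma T\big)\le2e^{-\gamma^2T^2/8D}=2e^{-\gamma^2\epsilon T/8\delta^2}\le\tfrac14e^{-\epsilon T}.$$
On the remaining shell the density of $G$ is at most $(2\pi e\epsilon)^{-D/2}e^{\gamma T/2}$. Contraction by the factor $[(D-\gamma T)/(D+\gamma T)]^{1/2}$ maps the part of $\mathcal S_0$ in the shell into $\mathcal S$, and multiplies volume by at least $e^{-3\gamma T/2}$. Hence
$$\operatorname{vol}\mathcal S\ge\tfrac14e^{-(\epsilon+2\gamma)T}(2\pi e\epsilon)^{D/2}. \tag{A5}$$

*Step 2: $\Phi(\mathcal S)\subset\mathcal A_\delta$.* Let $\xi\in\mathcal S$ and $f_k=(g\cdot\nabla)^kf$. The flow is holomorphic for small complex times and initial data near $K$. Cauchy's estimates give $|f_k|+|f_k'|\le Ck!R^k$ on $K$, for a constant $R$. Also
$$\frac d{dt}f_k(X)=f_{k+1}(X)+f_k'(X)B\xi .$$
For $s\in\{2,4\}$, the numbers $\ell_k=\|Qf_k(X)\|_s$ therefore satisfy, by (A3),
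$$\ell_k\le\frac{C_1}\Omega\ell_{k+1}+Ck!R^k\Big(\frac{\delta T^{1/s}}\Omega+1\Big).$$
Iterate up to $n=\lfloor\Omega/(eC_1R)\rfloor$. We have $k!(C_1R/\Omega)^k\le e^{-k}$ for $k\le n$, and $\ell_n\le Cn!R^nT^{1/s}$. This yields
$$\ell_0\le C\big(e^{-n}T^{1/s}+\delta T^{1/s}/\Omega+1\big).$$
Take $C_0=2eC_1R$ in Equation (4), so that $e^{-n}\le C\delta/\Omega$. With $b=\delta\sqrt T/\Omega\ge1$ we obtain
$$\|Qf(X)\|_2+\|Qf(X)\|_4^2\le Cb .$$

Let $\mathbf x=H\Phi(\xi)$. Then $X-\mathbf x=u+v$, where
$$u=HQf(X),\qquad v=e^{tA}[X_0-(Hq)(0)].$$
By (A3), $\|u\|_2+\|u\|_4^2\le Cb/\Omega$. Since $q$ is bounded in $L^2$ on unit intervals, $|v|\le Ce^{-at}$. The difference $\Delta=f(X)-f(\mathbf x)$ obeys $|\Delta|\le C(|u|+|u|^2+e^{-at})$. Using $\|\xi\|\le b\Omega$ and the local bounds on $\xi$, we get $\|\Delta\|\le Cb$ and $|\langle\xi,\Delta\rangle|\le Cb^2$.

The residual of $\mathbf x$ is $r=\xi-Qf(X)+\Delta$, and $\xi$ is orthogonal to $Qf(X)$. Moreover $\chi(\mathbf x)\le C|u+v|^2$, since $\chi$ and $\nabla\chi$ vanish at $X\in K$. As $b^2\le C\epsilon T/\Omega$, for small $\delta$ we have
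$$2\mathcal R\le\|\xi\|^2+Cb^2\le\epsilon(D-\gamma T)+C\epsilon T/\Omega\le\delta^2T .$$

*Step 3: $\Phi$ is injective on $\mathcal S$.* The low harmonics determine the high ones, as in the reduction of Ref. [25]. If $\Phi(\xi)=\Phi(\tilde\xi)$, then
$$q-\tilde q=Q[f(X)-f(\tilde X)],\qquad X-\tilde X=H_+Q(q-\tilde q).$$
By (A2), $\|q-\tilde q\|\le C\Omega^{-1/2}\|q-\tilde q\|$. For small $\delta$ this forces $q=\tilde q$, and so $\xi=\tilde\xi$.

*Step 4: the Jacobian.* With $V=V_X$, the derivative of $\Phi$ is $P(I-V)^{-1}P$. We use the Carleman–Fredholm determinant
$${\det}_2(I-V)=\prod_i(1-\lambda_i)e^{\lambda_i},$$
where $\lambda_i$ are the eigenvalues of $V$. It is familiar from changes of variables on Wiener space [26], and is continuous in the Hilbert–Schmidt norm [27]. Jacobi's identity for complementary minors reads
$$\det\big[P(I-V)^{-1}P\big]=e^{\operatorname{tr}PVP}\,\frac{\det_2(I-QVQ)}{\det_2(I-V)} .$$
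It holds for large finite Fourier truncations of $V$, and hence for $V$ by continuity.

The Volterra operator $V$ has no nonzero eigenvalues, so the denominator is one. By (A2), $\|QVQ\|\le1/2$, and therefore
$$\big|\log|{\det}_2(I-QVQ)|\big|\le\|QVQ\|_{\rm HS}^2\le CT/\Omega .$$
With (A4), this gives $|\det\Phi'|\ge e^{-CT/\Omega}$ on $\mathcal S$. Since $\gamma$ is arbitrary, Steps 1–4 prove
$$\operatorname{vol}\mathcal A_\delta\ge(2\pi e\epsilon)^{D/2}e^{-o(T)}. \tag{A6}$$

### 3. Upper Bound on the Weighted Volume

We show that for bounded Lipschitz $J$ and every $j\ge1$,
$$(2\pi\epsilon)^{-D/2}\int_{\{\mathcal R\le jT\}}e^{T\overline J-\mathcal R/\epsilon}\,dp\le e^{CjT/\Omega}\,\Gamma_\epsilon(J). \tag{A7}$$
The same proof applies with $2\epsilon$ in place of $\epsilon$. The idea is to restore the discarded harmonics as noise and apply Jensen's inequality.

Fix $X_0\in\mathbb R^d$. Let $Y=\sqrt\epsilon\,W$, and let $X$ solve the linear equation $dX=AX\,dt+B\,dY$ from $X_0$. Girsanov's theorem, localised at exit times from large balls, gives $\mathrm Ee^U\le\Gamma_\epsilon(J)$, where
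$$U=\frac1\epsilon\int_0^Tf(X)\cdot dY-\frac{\|f(X)\|^2}{2\epsilon}+\int_0^T\Big[J(X)-\frac{\chi(X)}\epsilon\Big]dt .$$
Let $p=\sum_ie_i\int_0^Te_i\cdot dY$, where $(e_i)$ is an orthonormal basis of $\mathcal T$. Then $p$ has law $G$. Jensen's inequality, applied conditionally on $p$, gives
$$(2\pi\epsilon)^{-D/2}\int_{\mathcal T}\exp\Big(\mathrm E[U|p]-\frac{\|p\|^2}{2\epsilon}\Big)dp\le\Gamma_\epsilon(J). \tag{A8}$$

Write $X=\hat X+u$ with $\hat X=e^{tA}X_0+H_+p$. The process $u$ is centred, Gaussian and independent of $p$. By (A2), $\mathrm E|u(t)|^2\le C\epsilon/\Omega$. Since $f$ is quadratic, $\hat f=\mathrm E[f(X)|p]$ differs from $f(\hat X)$ by a function of $t$ alone.

Let $\varphi$ be a test function on $\mathcal T$. The duality between the Itô integral and the Malliavin derivative [28], followed by integration by parts in $p$, gives
$$\mathrm E\Big[\varphi(p)\int_0^T f(X)\cdot dY\Big]=\epsilon\,\mathrm E\langle\nabla\varphi(p),\hat f\rangle=\mathrm E\Big[\varphi(p)\big(\langle p,\hat f\rangle-\epsilon\operatorname{tr}PV_{\hat X}P\big)\Big].$$
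The exponent in (A8) therefore equals
$$\mathrm E\Big[\int_0^T\Big(J(X)-\frac{|p-f(X)|^2}{2\epsilon}-\frac{\chi(X)}\epsilon\Big)dt\;\Big|\;p\Big]-\operatorname{tr}PV_{\hat X}P . \tag{A9}$$

Suppose that $\mathcal R(p)\le jT$, and that $\mathbf x=Hp$ satisfies $|\mathbf x(0)-X_0|\le1/T$. We have
$$X-\mathbf x=u+e^{tA}(X_0-\mathbf x(0)),\qquad 1/T\le C\epsilon/\Omega .$$
So the conditional mean, second moment and fourth moment of $X-\mathbf x$ are all $O(\epsilon/\Omega)$. Taylor expansion about $\mathbf x$ gives, at each time,
$$\mathrm E\big[\tfrac12|p-f(X)|^2+\chi(X)\,\big|\,p\big]\le\tfrac12|r|^2+\chi(\mathbf x)+\frac{C\epsilon}\Omega\big(1+|r|^2+|\mathbf x|^2\big).$$
Also $\mathrm E[J(X)|p]\ge J(\mathbf x)-C\sqrt{\epsilon/\Omega}\ge J(\mathbf x)-C/\Omega$. The growth of $\chi$ implies $\int_0^T(1+|r|^2+|\mathbf x|^2)\,dt\le CjT$. Together with (A4), these bounds show that (A9) is at least
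$$T\overline J-\mathcal R/\epsilon-CjT/\Omega .$$

This proves (A7) for the part of the integral on which $|\mathbf x(0)-X_0|\le1/T$. Every loop in the domain satisfies $|\mathbf x(0)|^2\le\Omega\|\mathbf x\|^2/\pi\le Cj\Omega T$. Thus $C(jT)^{2d}\le e^{CjT/\Omega}$ choices of $X_0$ cover the domain. Summing over them proves (A7).

### 4. Completion of the Proof

On $\mathcal A_\delta$ we have $1\le e^{D/2-\mathcal R/\epsilon}$. Hence (A7) with $j=1$ gives
$$\int_{\mathcal A_\delta}e^{T\overline J}dp\le(2\pi e\epsilon)^{D/2}e^{o(T)}\,\Gamma_\epsilon(J).$$
With (A6), this proves part 1 (take $J=0$) and part 3 for the uniform ensemble. Part 2 is trivial for that ensemble.

For the Gibbs ensemble, the normalising constant is at least $e^{-D/2}\operatorname{vol}\mathcal A_\delta\ge(2\pi\epsilon)^{D/2}e^{-o(T)}$. Part 3 then follows from (A7).

On the set $\{j\delta T<\mathcal R\le(j+1)\delta T\}$, with $j\ge1$, we have $\mathcal R\le jT$ and $e^{-\mathcal R/\epsilon}\le e^{-jD/2\delta}e^{-\mathcal R/2\epsilon}$. Apply (A7) with $2\epsilon$ and $J=0$. This shows that the normalising constant is finite and that
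$$\mathbb P(\mathcal R>\delta T)\le2^{D/2}e^{o(T)}\sum_{j\ge1}e^{-jD/2\delta+CjT/\Omega}\le e^{-T/\delta},$$
because $D/T\to\infty$. ∎

## Appendix B: Proof of Proposition 3

Choose $a_*>0$ so that $K'=\{\operatorname{dist}(\cdot,K)\le2a_*\}$ lies in the basin of $\Lambda$. Fix $J$ and $\gamma>0$.

### 1. Averaging over Initial Conditions

We show that there are $\kappa$ and $C$ such that, for every $L>0$ and every $\kappa$-small $w$, the solutions of (A1) satisfy
$$\int_{K'}\exp\Big(\int_0^LJ(X)\,dt\Big)dX_0\le Ce^{L(\Pi(J)+3\gamma)}. \tag{B1}$$
The argument adapts the volume estimates of Refs. [13, 22, 29] to a forced flow.

*Cones.* By (L1), choose an integer $n_0\ge1$ for which the domination ratio of $F=\phi^{n_0}$ is at most $1/2$. Put $\Psi=\log|\det dF|_{E^{cu}}|$ and $J_0=\int_0^{n_0}J\circ\phi^t\,dt$. For $Y\in\Lambda$, let $\mathcal C(Y)$ be the cone $\{|v^s|\le\theta|v^{cu}|\}$.

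By compactness, $\theta$ and $\alpha>0$ can be chosen with the following property. Suppose that $Y,Y'\in\Lambda$ with $|Y'-F(Y)|\le\alpha$, and that a matrix $M$ satisfies $|M-dF(Y)|\le\alpha$. Then $M\mathcal C(Y)\subset\mathcal C(Y')$, and $M$ multiplies area by at least $e^{\Psi(Y)-\gamma}$ on every plane contained in $\mathcal C(Y)$.

*Itineraries.* The topological pressure of $J_0-\Psi$ for $F|_\Lambda$ is $n_0\Pi(J)$. This follows from the variational principle [30], after averaging $F$-invariant measures along the flow. Fix $\alpha'>0$, small compared with $\alpha$ and $\gamma$. By the definition of pressure, there are an integer $\ell$ and a finite $(\ell,\alpha')$-spanning set $\Sigma\subset\Lambda$ with
$$\sum_{Y\in\Sigma}\exp\sum_{k<\ell}(J_0-\Psi)(F^kY)\le e^{\ell(n_0\Pi(J)+\gamma)}. \tag{B2}$$

Take $t_1$ large and $\kappa$ small, and put $Z_k=X(t_1+kn_0)$. The points $Z_k$ are then as close to $\Lambda$ as we wish. The maps $F_k:Z_k\mapsto Z_{k+1}$ are injective, and near $\Lambda$ they are as close to $F$ in $C^1$ as we wish. In particular, each block of $\ell$ consecutive points $Z_k$ stays within $2\alpha'$ of the orbit of a point of $\Sigma$.

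Let $n$ be the largest multiple of $\ell$ with $t_1+nn_0\le L$. We may assume $n\ge\ell$, since bounded $L$ only affects $C$. Each word in $\Sigma^{n/\ell}$ gives a sequence $Y_0,\dots,Y_{n-1}$ by concatenating orbit segments. Let $E$ be the set of $Z_0$ with $|Z_k-Y_k|\le2\alpha'$ for all $k<n$. These sets cover all the points $Z_0$ that arise from $K'$.

*Volume of one itinerary.* Suppose that $E$ is nonempty. Then $|Y_{k+1}-F(Y_k)|\le\alpha$, and $|dF_k-dF(Y_k)|\le\alpha$ on the ball of radius $2\alpha'$ about $Y_k$.

Slice $E$ by planes parallel to $E^{cu}(Y_0)$. For two points in one slice, the mean value formula and cone invariance give $Z_k-Z_k'\in\mathcal C(Y_k)$ for all $k<n$. Consider the map that sends $Z_0$ to the projection of $Z_{n-1}$ onto $E^{cu}(Y_{n-1})$ along $E^s(Y_{n-1})$. By the cone property it is injective on each slice. Its image is bounded, and its Jacobian is at least $C^{-1}\exp\sum_{k<n}[\Psi(Y_k)-\gamma]$. The area formula and Fubini's theorem give
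$$\operatorname{vol}E\le C\exp\sum_{k<n}[\gamma-\Psi(Y_k)].$$

On $E$ we have $\int_0^LJ(X)\,dt\le C+\sum_{k<n}[J_0(Y_k)+\gamma]$. The map $X_0\mapsto Z_0$ is injective with constant Jacobian $e^{t_1\operatorname{tr}A}$. Summing over words and using (B2) proves (B1).

### 2. Smoothing by the Noise

We show that for a sufficiently small fixed $t_0>0$, the solutions of Equation (5) satisfy
$$\operatorname{Prob}\big(X(t_0)\in E,\ X([0,t_0])\subset K'\big)\le C\epsilon^{-3/2}\operatorname{vol}E \tag{B3}$$
for every $X_0$ and every Borel set $E$.

Let $e_1,e_2,e_3$ be the functions $(1,0)$, $(0,1)$ and $(\sqrt3(1-2t/t_0),0)$, each divided by $\sqrt{t_0}$. They are orthonormal on $[0,t_0]$. We can write
$$W(t)=W^\perp(t)+\sum_i\zeta_i\int_0^te_i\,ds,$$
where $\zeta\in\mathbb R^3$ is standard normal and independent of $W^\perp$.

Fix $W^\perp$, and compare two values of $\zeta$ whose solutions stay in $K'$. Denote differences by $\Delta$ and put $\lambda=\sqrt{\epsilon t_0}$. Gronwall's inequality gives $|\Delta X|\le C\lambda|\Delta\zeta|$ on $[0,t_0]$. Substitute this into the equations for $y$ and $z$, and then into $\dot x=\sigma(y-x)$. At time $t_0$ the result is
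$$\frac1\lambda\Big(\frac{\Delta x}{\sigma t_0},\ \Delta y,\ \Delta z\Big)=\Big(\frac{\Delta\zeta_1}2+\frac{\Delta\zeta_3}{2\sqrt3},\ \Delta\zeta_1,\ \Delta\zeta_2\Big)+O(t_0|\Delta\zeta|).$$
The leading linear map is invertible. For small fixed $t_0$, therefore, $|\Delta\zeta|\le C\epsilon^{-1/2}|\Delta X(t_0)|$. The values of $\zeta$ counted in (B3) thus have volume at most $C\epsilon^{-3/2}\operatorname{vol}E$. Since $\zeta$ has a bounded density, (B3) follows.

### 3. Completion of the Proof

Decrease $t_0\le1$ and $\kappa$ so that $t_0\max_{K'}|g|+\kappa<a_*/2$. Let $L\in[\epsilon^{-1/2},2\epsilon^{-1/2}]$. We bound $\mathrm E_{X_0}\exp\int_0^L(J-\chi/\epsilon)\,dt$ by considering three cases. Below, $c_1>0$ is a constant.

1. The path $\sqrt\epsilon BW$ is not $\kappa$-small on $[0,L]$. This has probability at most $CLe^{-c_1/\epsilon}$.
2. The path is $\kappa$-small and $\operatorname{dist}(X_0,K)>a_*$. Then $\operatorname{dist}(X,K)\ge a_*/2$ up to time $t_0$, so $\int_0^L\chi\,dt\ge c_1$.
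3. The path is $\kappa$-small and $\operatorname{dist}(X_0,K)\le a_*$. Then $X$ stays in $K'$ up to time $t_0$. Condition on the noise increments after $t_0$, which are independent of the past, and apply (B3) and (B1).

Adding the contributions gives
$$\sup_{X_0}\mathrm E_{X_0}\exp\int_0^L\Big(J-\frac\chi\epsilon\Big)dt\le CLe^{L\|J\|_\infty-c_1/\epsilon}+C\epsilon^{-3/2}e^{L(\Pi(J)+3\gamma)} .$$
For small $\epsilon$ the right-hand side is at most $e^{L(\Pi(J)+4\gamma)}$. If $T\ge1/\epsilon$, the interval $[0,T]$ splits into equal blocks of such a length $L$. The Markov property then gives $\Gamma_\epsilon(J)\le e^{T(\Pi(J)+4\gamma)}$. Since $\gamma$ is arbitrary, the proposition follows. ∎
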